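# Optimal Spectral Detection of Broken Detailed Balance in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much entropy a diffusion in $\mathbb R^d$ must produce before its irreversibility can be detected from one trajectory. We treat all potentials with bounded Hessian and bounded Poincaré constant, and observation times that are long compared with $d$. For a current consisting of one unknown cycle, the sharp worst-case threshold is a total entropy production of $2d$, whatever the potential. For $r$ cycles it is $2rd$. Above the threshold, an explicit spectral algorithm achieves strong detection and weak recovery of the current. Below it, both tasks are impossible in the worst case. The test comes with a finite-sample bound on its false alarm probability that holds for every reversible diffusion, with no assumption on the drift or on mixing. For linear systems, the algorithm uses nothing but the trajectory.

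## 1. Introduction

A basic task in the study of stochastic systems is to decide from data whether a system is in equilibrium. The question arises for flagella and other active biological structures [3], and for recordings of the whole brain [15]. An equilibrium process has the same law when it is run backward. A driven process sustains probability currents, and its asymmetry in time is measured by its entropy production. Currents are commonly found by measuring the signed areas that the trajectory sweeps out in coordinate planes [9].

When the number $d$ of coordinates is large, this becomes a problem of high-dimensional inference. There are of order $d^2$ areas, and their fluctuations create apparent rotation even in equilibrium. Dissipative component analysis [11] therefore diagonalizes the matrix of areas and retains the components that exceed a noise floor. Two questions remain. Is there a noise floor that is provably valid for every equilibrium system? And how much dissipation does any method need in order to find a cycle whose orientation is unknown?

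For a low-rank signal in independent noise, such questions are answered by the BBP transition [1]. That theory does not apply directly here. The areas are dependent functionals of one path, their variances depend on the potential, and the null hypothesis is a nonparametric class containing processes that mix arbitrarily slowly.

We answer both questions in the regime of long observation times. The resulting threshold does not depend on the potential: a cycle is guaranteed to be detectable once it has produced two units of entropy per degree of freedom, and the constant two cannot be lowered.

### 1.1. Model and problem formulation

We observe a continuous path $(X_t)_{0\le t\le T}$ in $\mathbb R^d$. A constant diffusion matrix can be read off from the quadratic variation, so we normalize it to be the identity. Entropy is measured in units of Boltzmann's constant.

#### 1.1.1. Driven diffusions

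Fix $L\ge1$. Let $V$ be smooth, with $\pi=e^{-V}dx$ a probability measure. We assume throughout that
$$\sup_x\|\nabla^2V(x)\|\le L,\qquad \operatorname{Var}_\pi(g)\le L\,\pi(|\nabla g|^2)\quad\text{for all smooth } g. \tag{1.1}$$
Convexity of $V$ is not required. Put $\Phi=\pi(\nabla V\nabla V^\top)$. Integration by parts gives $\Phi=\pi(\nabla^2V)$, and also $\operatorname{Cov}_\pi(\langle u,x\rangle,\langle u,\nabla V\rangle)=1$ for unit $u$. Hence
$$L^{-1}I\preceq\Phi\preceq LI .$$

A *current* is a smooth Lipschitz vector field $\nu$ with $\operatorname{div}(\nu e^{-V})=0$. No bound on its Lipschitz constant is assumed. We write $\mathbb P_\nu$ for the law of the stationary process
$$dX_t=\big(-\nabla V(X_t)+\nu(X_t)\big)\,dt+\sqrt2\,dB_t,\qquad X_0\sim\pi .$$
Its time reversal has law $\mathbb P_{-\nu}$. With $\langle\cdot,\cdot\rangle_\pi$ the $L^2(\pi)$ inner product of vector fields, the total entropy production is
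$$\Sigma=\mathrm{KL}(\mathbb P_\nu\,\|\,\mathbb P_{-\nu})=T\|\nu\|_\pi^2 .$$

For every antisymmetric matrix $Q$, the field $Q\nabla V$ is a current [12]. Every stationary centered Ornstein–Uhlenbeck process is of this form, with $V$ quadratic. A *cycle* is a nonzero field $(u\wedge v)\nabla V$, where $u\wedge v=uv^\top-vu^\top$. The entropy produced along the leading cycle of $\nu$ is
$$\Sigma_*=T\max_{u,v}\frac{\langle (u\wedge v)\nabla V,\nu\rangle_\pi^2}{\|(u\wedge v)\nabla V\|_\pi^2}.$$

Suppose $\nu=Q\nabla V$ with $\operatorname{rank}Q\le2r$. Then $Q$ is a sum of at most $r$ rank-two matrices $Q_l$ with $Q_l^\top Q_m=0$ for $l\ne m$. The corresponding cycles are orthogonal in $L^2(\pi)$, so
$$\Sigma/r\le\Sigma_*\le\Sigma. \tag{1.2}$$

#### 1.1.2. Equilibrium diffusions

An *equilibrium diffusion* is any solution of $dX_t=b(X_t)\,dt+\sqrt2\,dB_t$ on $[0,T]$ whose law is invariant under $t\mapsto T-t$. The drift $b$ is only required to be measurable, with $\int_0^T|b(X_t)|\,dt<\infty$ almost surely. It need not be related to $V$. The process with law $\mathbb P_0$ is one example.

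#### 1.1.3. Statistical questions

We let $d\to\infty$, with $V$, $\nu$ and $T$ depending on $d$ and with $L$ fixed.

- A test achieves *strong detection* if its rejection probability tends to one under $\mathbb P_\nu$, and tends to zero uniformly over all equilibrium diffusions.
- An estimator $\hat\nu$ achieves *weak recovery* if its correlation with $\nu$ is bounded below by a positive constant with high probability. The correlation is $\operatorname{corr}(\hat\nu,\nu)=\langle\hat\nu,\nu\rangle_\pi/(\|\hat\nu\|_\pi\|\nu\|_\pi)$, with $0/0=0$.

Except in Theorem 1.5, procedures may use $V$. This is static information, shared by all the laws $\mathbb P_\nu$.

### 1.2. Main results

We begin with a summary.

**Theorem 1.1 (Informal).** *Let $T/d\to\infty$, let $V$ satisfy (1.1), and fix $r$. Consider the currents $Q\nabla V$ with $\operatorname{rank}Q\le2r$ and $\Sigma\ge sd$.*

- *If $s>2r$, one spectral algorithm achieves strong detection and weak recovery for all of them.*
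- *If $s<2r$, no procedure achieves either task for all of them.*

The letters $C,c$ denote positive constants that depend only on $L$, unless a subscript indicates otherwise. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the operator, Frobenius and trace norms, and $\lambda_1$ is the largest eigenvalue. We write w.h.p. for "with probability tending to one". We choose orthonormal coordinates in which $\Phi=\operatorname{diag}(\varphi_1,\dots,\varphi_d)$.

The data enter through the area matrix $A$, defined by Stratonovich integrals, and the matrix $R$:
$$A_{ij}=\int_0^T\partial_jV(X_t)\circ dX_t^i,\qquad R=\int_0^T(\nabla V\nabla V^\top)(X_t)\,dt,\qquad Y=\frac{A-A^\top}{\sqrt{2T}} .$$
For $\alpha,\beta\in[L^{-1},L]$, put
$$S^0_{ij}=\frac{\varphi_i+\varphi_j}{(\varphi_i+\alpha)(\varphi_j+\beta)},\qquad \kappa=\|S^0\|^{-1/2},\qquad S=\kappa^2S^0,$$
and let $\Gamma=\kappa(\Phi+\alpha)^{-1/2}$ and $\Gamma'=(\Phi+\beta)^{-1/2}$. Our statistic is
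$$W(\alpha,\beta)=\begin{pmatrix}-\operatorname{diag}(S\mathbf 1)&\Gamma Y\Gamma'\\ \Gamma'Y^\top\Gamma&-\operatorname{diag}(S^\top\mathbf 1)\end{pmatrix},\qquad \Lambda=\max_{(\alpha,\beta)\in\mathcal Z}\lambda_1(W(\alpha,\beta)), \tag{1.3}$$
where $\mathcal Z=(d^{-1}\mathbb Z\cap[L^{-1},L])^2$. The entries of $S^0$ are bounded above and below by positive constants. Therefore
$$c/d\le\kappa^2\le C/d,\qquad 0\le S_{ij}\le C/d,\qquad\|S\|=1. \tag{1.4}$$

The first result is a noise floor common to all equilibria. The condition on $R$ in it can be checked from the data.

**Theorem 1.2 (Noise floor).** *For all $d\ge2$, $T>0$, $\eta\in[0,1]$ and $t\ge0$, every equilibrium diffusion satisfies*
$$\mathbb P\Big(R\preceq(1+\eta)T\Phi\ \text{ and }\ \Lambda\ge1+C(\eta+d^{-1/5})+t\Big)\le e^{-cdt^2}.$$

**Theorem 1.3 (Detection and recovery).** *Fix $\varepsilon>0$ and $r\ge1$. Suppose that $T/d\to\infty$, and let $\nu$ be any current with*
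$$\Sigma_*\ge2(1+\varepsilon)d\qquad\text{and}\qquad\Sigma\le r\Sigma_* .$$
*Put $\delta=(d/T)^{1/4}+d^{-1/5}$.*

1. *Under $\mathbb P_\nu$, w.h.p. $R\preceq(1+\delta)T\Phi$ and $\Lambda\ge1+c_\varepsilon$. Consequently, the test that rejects when $R\preceq(1+\delta)T\Phi$ and $\Lambda\ge1+\sqrt\delta$ achieves strong detection.*
2. *Let $(w_1,w_2)$ be a top unit eigenvector of $W$ at a maximizing grid point. Then $\hat\nu=(\Gamma w_1\wedge\Gamma'w_2)\nabla V$ achieves weak recovery.*

The algorithm does not use $\varepsilon$, $r$ or any information about $\nu$. The next result shows that the constant $2$ is optimal for each individual potential.

**Theorem 1.4 (Lower bounds).** *Fix an integer $r\ge1$ and $\theta\in(0,1)$, and suppose that $T/d\to\infty$. For every $V$ satisfying (1.1), there is a prior on currents $\nu=Q\nabla V$ with $\operatorname{rank}Q=2r$ such that the following hold.*

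1. *Uniformly on the support of the prior, $\Sigma=(2r\theta^2+o(1))d$.*
2. *Every test whose rejection probability tends to zero under $\mathbb P_0$ has vanishing average power under the prior.*
3. *Every estimator satisfies $\operatorname{corr}(\hat\nu,\nu)\to0$ in probability.*

Together with (1.2), Theorems 1.3 and 1.4 give Theorem 1.1. The threshold is a worst-case one, and we do not claim that every current below it is undetectable.

For linear systems, the potential need not be known. Let $\hat{\mathsf C}=T^{-1}\int_0^TX_tX_t^\top dt$. Define $\hat\Lambda$ and $\hat\nu$ as above, with $\nabla V(x)$ replaced by $\hat{\mathsf C}^{-1}x$ and $\Phi$ replaced by $\hat{\mathsf C}^{-1}$.

**Theorem 1.5 (Linear systems with unknown parameters).** *Suppose that $T/d\to\infty$. Let $\mathsf C$ be an unknown deterministic symmetric matrix with spectrum in $[L^{-1},L]$.*

1. *If $X$ is an equilibrium diffusion and $\|\hat{\mathsf C}-\mathsf C\|\to0$ in probability, then $\hat\Lambda\le1+o(1)$ w.h.p. This covers the reversible Ornstein–Uhlenbeck process with covariance $\mathsf C$.*
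2. *If $X$ is a stationary centered Ornstein–Uhlenbeck process with covariance $\mathsf C$ that satisfies the hypotheses of Theorem 1.3, then $\hat\Lambda\ge1+c_\varepsilon$ w.h.p., and $\hat\nu$ achieves weak recovery.*

### 1.3. Related work and connections to our approach

Stochastic areas were proposed as indicators of broken detailed balance by Ghanta, Neu and Teitsworth [9]. Frishman and Ronceray [8] estimate currents and entropy production by projection onto a basis, with an error governed by the size of the basis. The closest earlier work is that of Gnesotto, Gradziuk, Ronceray and Broedersz [11], who select dissipative components spectrally and compare them with an estimated noise floor. These works do not identify a sharp detection threshold.

Fluctuations of a single current are constrained by thermodynamic bounds [10]. Bebon and Godec [4] recently obtained finite-time concentration inequalities, and from them a test of detailed balance for a current chosen in advance. Tests at finite temporal resolution are studied in [18], and inference on directional structure in multivariate time series in [5]. Our problem is different because the plane of the cycle is unknown and the dimension grows. To our knowledge, the threshold $2d$ and the noise floor of Theorem 1.2 are new, even for linear systems.

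On the random matrix side, spectral methods for spiked models with a variance profile were derived from linearized message passing in [19] and analyzed in [2, 17]. Du, Hu and Lepsveridze [6] treat two-view models. They fix the coupling in the linearized TAP matrix at its critical value, so that a whole family of matrices has a common null edge, and they search this family over a grid. The statistic (1.3) uses that technique. We also use their route from a second moment estimate to the impossibility of recovery. The truncated second moment method itself is standard; see [20].

The proof of the noise floor combines two known tools. One is the forward–backward martingale decomposition of Lyons and Zheng [16]. The other is the completion of a martingale to a Gaussian vector, as used by Eldan and Lehec [7]. We quote the eigenvalue estimate of Bandeira, Cipolloni, Schröder and van Handel [2], Lehner's formula [14], and Wu's Feynman–Kac bound [23].

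### 1.4. Proof outline

Section 2 explains the form of $W$. It is heuristic, and no proof relies on it. In Section 3 we show that the area matrix of any equilibrium diffusion is dominated by a Gaussian matrix on convex test functions. Since $\Lambda$ is convex, this proves Theorem 1.2.

In Section 4 we show that under $\mathbb P_\nu$ the matrix $Y$ is close in operator norm to a deterministic signal plus the same Gaussian noise. Section 5 produces the outlier. The main point there is Lemma 5.1, which finds suitable $\alpha,\beta$ for every spectrum of $\Phi$ and every cycle. Section 6 constructs a least favorable prior for each potential. Two technical proofs are deferred to the appendices.

### 1.5. Extensions and open questions

All our threshold statements assume $T/d\to\infty$. When $T$ is proportional to $d$, the Gaussian approximation of Section 4 is no longer accurate, and we do not determine the threshold. We also leave open the critical case $s=2r$.

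For nonlinear systems, a misspecified $V$ does not affect the validity of the test, but our power guarantee needs the correct one. It would be interesting to know for which nonlinear classes the potential can be learned at no cost, as it can in Theorem 1.5.

## 2. TAP motivation for the statistic

Consider a weak cycle $\nu=\sqrt{2/T}\,(u\wedge v)\nabla V$, with $u,v$ nearly orthogonal for both the Euclidean and the $\Phi$ inner products. Replacing $R$ by $T\Phi$ in Girsanov's formula gives
$$\log\frac{d\mathbb P_\nu}{d\mathbb P_0}\approx u^\top Yv-\frac12\sum_{i,j}(\varphi_i+\varphi_j)u_i^2v_j^2 .$$

Give $u_i$ and $v_j$ independent centered Gaussian priors with variances $\gamma_i$ and $\gamma_j'$. The TAP equations [22] for the posterior means $m,m'$, linearized at zero, are
$$m_i=\gamma_i\Big(\sum_jY_{ij}m_j'-m_i\sum_j(\varphi_i+\varphi_j)\gamma_j'\Big),$$
together with the analogous equation for $m'$. After rescaling by the prior standard deviations, they read $Ww=w$. Here $W$ has the form (1.3), with $S_{ij}=\gamma_i\gamma_j'(\varphi_i+\varphi_j)$. The zero solution is predicted to lose stability when $\|S\|=1$, and this fixes $\kappa$.

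The quartic term depends on $u$ only through $|u|^2$ and $u^\top\Phi u$. A Gaussian law of maximal entropy given these two quantities has $1/\gamma_i$ affine in $\varphi_i$. This suggests the weights $\gamma_i\propto(\varphi_i+\alpha)^{-1}$ and $\gamma_j'\propto(\varphi_j+\beta)^{-1}$.

## 3. Largest eigenvalue tail bounds

Throughout, $G$ and $G'$ denote $d\times d$ matrices with independent standard Gaussian entries. For a diffusion $X$ driven by $B$, put
$$M_t=\int_0^tdB_s\,\nabla V(X_s)^\top,\qquad R_t=\int_0^t(\nabla V\nabla V^\top)(X_s)\,ds,\qquad M=M_T .$$

**Lemma 3.1.** *Let $\bar R\succ0$ be deterministic, let $\zeta=T\wedge\inf\{t:R_t\not\preceq\bar R\}$, and let $G'$ be independent of $(X,B)$. Then $M_\zeta+G'(\bar R-R_\zeta)^{1/2}$ has the law of $G\bar R^{1/2}$. Moreover, $\zeta=T$ on the event $\{R\preceq\bar R\}$.*

*Proof.* The process $R_t$ is continuous and increasing. This gives $R_\zeta\preceq\bar R$ and the last claim.

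For a fixed matrix $F$, the bracket of $\langle F,M_t\rangle$ is $\operatorname{tr}(FR_tF^\top)$. Thus
$$\exp\Big(i\langle F,M_{t\wedge\zeta}\rangle+\tfrac12\operatorname{tr}(FR_{t\wedge\zeta}F^\top)\Big)$$
is a bounded martingale with mean one. Integrating first over $G'$, we obtain
$$\mathbb E\exp\big(i\langle F,M_\zeta+G'(\bar R-R_\zeta)^{1/2}\rangle\big)=\exp\big(-\tfrac12\operatorname{tr}(F\bar RF^\top)\big).\qquad\square$$

**Theorem 3.2 (Gaussian comparison in equilibrium).** *For every equilibrium diffusion, every deterministic $\bar R\succ0$ and every convex $f:\mathbb R^{d\times d}\to[0,\infty)$,*
$$\mathbb E\big[f(A)\,\mathbf 1\{R\preceq\bar R\}\big]\le\mathbb Ef\big(\sqrt2\,G\bar R^{1/2}\big).$$

*Proof.* Let $I(X)=\int_0^TdX_t\,\nabla V(X_t)^\top$ be the Itô integral. Then
$$I(X)=\sqrt2\,M+\int_0^T(b\,\nabla V^\top)(X_t)\,dt,$$
so $M$ is a functional of the path. Let $\check M$ be the same functional of the reversed path $\check X_t=X_{T-t}$.

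On a uniform partition, the trapezoidal sum for $A$ is half the difference of the left-endpoint sums for $X$ and for $\check X$. Hence $A=\frac12(I(X)-I(\check X))$. The two drift integrals coincide, which leaves
$$A=\tfrac12\big(\sqrt2\,M\big)+\tfrac12\big(-\sqrt2\,\check M\big). \tag{3.1}$$

By reversibility, $(\check M,R)$ has the same law as $(M,R)$. Convexity and $f\ge0$ therefore give
$$\mathbb E\big[f(A)\mathbf 1\{R\preceq\bar R\}\big]\le\tfrac12\mathbb Ef(\sqrt2M_\zeta)+\tfrac12\mathbb Ef(-\sqrt2M_\zeta).$$
By Jensen's inequality over $G'$ and Lemma 3.1, each expectation on the right is at most $\mathbb Ef(\sqrt2G\bar R^{1/2})$. $\square$

We next state the random matrix input. It combines the two-sided bound on the spectrum in [2, Section 2] with Lehner's formula [14].

**Theorem 3.3 ([2, 14]).** *Let $H$ be a real symmetric $n\times n$ matrix with jointly Gaussian entries, where $n\ge2$. Put $\Xi=H-\mathbb EH$ and $\mathcal E(Z)=\mathbb E[\Xi Z\Xi]$. Define*
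$$\sigma(H)^2=\|\mathbb E\,\Xi^2\|,\qquad v(H)^2=\sup_{\|F\|_F\le1}\operatorname{Var}\langle F,\Xi\rangle,$$
$$\lambda_{\rm free}(H)=\inf_{Z\succ0}\lambda_1\big(Z^{-1}+\mathbb EH+\mathcal E(Z)\big),$$
*where the infimum is over Hermitian matrices. There is a universal constant $C_0$ such that, for all $t\ge0$,*
$$\mathbb P\Big(|\lambda_1(H)-\lambda_{\rm free}(H)|>C_0\sqrt{v(H)\sigma(H)}\,(\log n)^{3/4}+C_0v(H)t\Big)\le e^{-t^2}.$$

We write $W[Y]$ and $\Lambda[Y]$ for (1.3) as functions of $Y$. By (1.4), $\Lambda[\cdot]$ is convex and $Cd^{-1/2}$-Lipschitz for the operator norm. Define the Gaussian noise matrix
$$N=G\Phi^{1/2}-\Phi^{1/2}G^\top .$$
It is antisymmetric, and its entries above the diagonal are independent with variances $\varphi_i+\varphi_j$. We write $W[N]=\Xi-D$, where
$$\Xi=\begin{pmatrix}0&\Gamma N\Gamma'\\ \Gamma'N^\top\Gamma&0\end{pmatrix},\qquad D=\operatorname{diag}(\mathbf S\mathbf 1),\qquad \mathbf S=\begin{pmatrix}0&S\\S^\top&0\end{pmatrix}.$$
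By (1.4), $\sigma(\Xi)\le C$ and $v(\Xi)\le Cd^{-1/2}$.

**Lemma 3.4.** *We have $\mathbb E\Lambda[N]\le1+Cd^{-1/5}$, and $\Lambda[N]\le1+o(1)$ w.h.p.*

*Proof.* The matrix $\mathbb E\,\Xi^2$ is diagonal. Its entries are the row and column sums of $S$ with the terms $S_{ii}$ omitted, so $\mathbb E\,\Xi^2\preceq D$. Taking $Z=I$ gives $\lambda_{\rm free}(W[N])\le1$ at every grid point.

By Theorem 3.3 and a union bound over the $O(d^2)$ grid points,
$$\mathbb P\big(\Lambda[N]>1+Cd^{-1/4}(\log 2d)^{3/4}+Cd^{-1/2}t\big)\le Cd^2e^{-t^2}.$$
Both claims follow. $\square$

*Proof of Theorem 1.2.* Apply Theorem 3.2 with $\bar R=(1+\eta)T\Phi$ to the convex function $A\mapsto e^{\lambda\Lambda}$, where $\lambda\ge0$. This gives
$$\mathbb E\big[e^{\lambda\Lambda}\mathbf 1\{R\preceq\bar R\}\big]\le\mathbb E\exp\big(\lambda\,\Lambda[\sqrt{1+\eta}\,N]\big).$$
Since $\mathbb E\|N\|\le C\sqrt d$, Lemma 3.4 shows that $\Lambda[\sqrt{1+\eta}\,N]$ has mean at most $1+C(\eta+d^{-1/5})$. It is also a $Cd^{-1/2}$-Lipschitz function of $G$. By Gaussian concentration, the right side is at most
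$$\exp\big(\lambda(1+C(\eta+d^{-1/5}))+C\lambda^2/d\big).$$
Markov's inequality with $\lambda=dt/(2C)$ completes the proof. $\square$

## 4. Analysis of the area matrix

In this section $X$ has law $\mathbb P_\nu$. The following estimate for time averages is uniform in the current. It is proved in Appendix A.

**Lemma 4.1.** *Suppose that $|h|\le a_0+\sum_{k\ge1}a_k\langle u_k,\nabla V\rangle^2$, where the sum is finite, the $u_k$ are unit vectors and all $a_k\ge0$. If $\bar a=\sum_{k\ge0}a_k\le c$, then*
$$\mathbb E_\nu\exp\int_0^T\big(h(X_t)-\pi h\big)\,dt\le\exp(CT\bar a^2).$$

**Corollary 4.2.** *Let $T\ge Cd$. Let $F$ be a matrix-valued function with $|u^\top Fv|\le1+\langle u,\nabla V\rangle^2+\langle v,\nabla V\rangle^2$ for all unit $u,v$. With probability at least $1-e^{-d}$,*
$$\Big\|\frac1T\int_0^TF(X_t)\,dt-\pi F\Big\|\le C\sqrt{d/T}.$$

*Proof.* Apply Lemma 4.1 to $h=\sqrt{d/T}\,u^\top Fv$. The centered time average of $u^\top Fv$ then exceeds $K\sqrt{d/T}$ with probability at most $e^{-(K-C)d}$. Choose $K$ large, and take a union bound over $u,v$ in a $1/4$-net of the sphere with at most $9^d$ points. $\square$

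Define the antisymmetric matrix $J=\pi(\nu\nabla V^\top-\nabla V\nu^\top)$. It satisfies
$$u^\top Jv=\langle(u\wedge v)\nabla V,\nu\rangle_\pi. \tag{4.1}$$

**Proposition 4.3.** *Suppose that $T/d\to\infty$. Then $R\preceq(1+\delta)T\Phi$ w.h.p. Moreover, $N$ can be realized on an extension of the probability space so that*
$$\big\|Y-\sqrt{T/2}\,J-N\big\|=o_{\mathbb P}\big(\sqrt d+\sqrt\Sigma\big).$$

*Proof.* Put $\eta=\sqrt{d/T}$. Converting to an Itô integral gives
$$A=\sqrt2\,M-R+\int_0^T\nabla^2V(X_t)\,dt+\int_0^T(\nu\nabla V^\top)(X_t)\,dt .$$
The two middle terms are symmetric, so they do not contribute to $Y$.

*The martingale.* By Corollary 4.2, $\|R/T-\Phi\|\le C\eta$ w.h.p., and $\eta=o(\delta)$. Put $\bar R=(1+\delta)T\Phi$. Then w.h.p. $0\preceq\bar R-R\preceq2\delta T\Phi$.

Define $G$ by $G\bar R^{1/2}=M_\zeta+G'(\bar R-R_\zeta)^{1/2}$. It is standard Gaussian by Lemma 3.1, and w.h.p.
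$$\|M-\sqrt T\,G\Phi^{1/2}\|\le C\sqrt{\delta T}\,(\|G\|+\|G'\|)=o(\sqrt{dT}). \tag{4.2}$$

*The drift.* We may assume $\nu\ne0$. Let $\chi$ be the indicator of $\{|\nu|>\eta^{-1/2}\|\nu\|_\pi\}$, so that $\pi\chi\le\eta$.

Corollary 4.2 applies to $\eta^{1/2}\|\nu\|_\pi^{-1}(1-\chi)\nu\nabla V^\top$. Hence w.h.p. the time average of $(1-\chi)\nu\nabla V^\top$ is within $C\eta^{1/2}\|\nu\|_\pi$ of its mean.

For unit $u$, integration by parts gives
$$\pi\big(\langle u,\nabla V\rangle^4\big)=3\,\pi\big(\langle u,\nabla V\rangle^2\,u^\top\nabla^2V\,u\big)\le3L^2. \tag{4.3}$$
Therefore $\|\pi(\chi\nabla V\nabla V^\top)\|\le C\eta^{1/2}$. By Corollary 4.2, the time average of $\chi\nabla V\nabla V^\top$ obeys the same bound w.h.p. The time average of $|\nu|^2$ is $O_{\mathbb P}(\|\nu\|_\pi^2)$ by Markov's inequality. By Cauchy–Schwarz, both the mean and the time average of $\chi\nu\nabla V^\top$ have norm $O_{\mathbb P}(\eta^{1/4}\|\nu\|_\pi)$. We conclude that
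$$\Big\|\int_0^T(\nu\nabla V^\top)(X_t)\,dt-T\pi(\nu\nabla V^\top)\Big\|=o_{\mathbb P}(\sqrt{T\Sigma}).$$

Combine this with (4.2), antisymmetrize, and divide by $\sqrt{2T}$. $\square$

## 5. Outlier analysis

We now work under the hypotheses of Theorem 1.3, and put
$$\theta=\sqrt{\Sigma_*/(2d)}\ge\sqrt{1+\varepsilon}.$$
Choose an orthonormal basis $u,v$ of a plane that attains the maximum in $\Sigma_*$. Rotate it within the plane so that $u^\top\Phi v=0$, and orient it so that $u^\top Jv>0$. Let $a=u^\top\Phi u$ and $b=v^\top\Phi v$. Then $\|(u\wedge v)\nabla V\|_\pi^2=a+b$, and (4.1) gives
$$\sqrt{T/2}\;u^\top Jv=\theta\sqrt{d(a+b)}. \tag{5.1}$$

The next lemma is the reason why the upper bound does not depend on the potential.

**Lemma 5.1.** *For all $a,b\in[L^{-1},L]$ there exist $\alpha,\beta\in[L^{-1},L]$ such that*
$$\|S^0\|\le\frac{d(a+b)}{(a+\alpha)(b+\beta)}.$$

*Proof.* Let $\alpha$ minimize
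$$h(z)=(a+z)\sum_i\frac{\varphi_i+b}{\varphi_i+z}$$
over $[L^{-1},L]$. Then $h(\alpha)\le h(b)=d(a+b)$, and $(\varphi_j-\alpha)h'(\alpha)\ge0$ for every $j$. We have
$$h'(\alpha)=\sum_i\frac{(\varphi_i+b)(\varphi_i-a)}{(\varphi_i+\alpha)^2}$$
and
$$(a+\varphi_j)(\varphi_i+\alpha)-(a+\alpha)(\varphi_i+\varphi_j)=(\varphi_j-\alpha)(\varphi_i-a).$$
Together these give
$$\frac{(a+\varphi_j)h(\alpha)}{(a+\alpha)^2}-\sum_i\frac{(\varphi_i+b)(\varphi_i+\varphi_j)}{(\varphi_i+\alpha)^2}=\frac{(\varphi_j-\alpha)h'(\alpha)}{a+\alpha}\ge0 .$$

Choose $\beta$ in the same way, with $a$ and $b$ exchanged. Put $p_i=(\varphi_i+b)/(\varphi_i+\alpha)$ and $q_j=(\varphi_j+a)/(\varphi_j+\beta)$. The last display and its counterpart for $\beta$ show that
$$\sum_iS^0_{ij}\,p_i\le\frac{d(a+b)}{(a+\alpha)^2}\,q_j,\qquad\sum_jS^0_{ij}\,q_j\le\frac{d(a+b)}{(b+\beta)^2}\,p_i .$$
The Schur test gives the claim. $\square$

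**Proposition 5.2.** *At some deterministic grid point, the Gaussian matrix $H=W[\sqrt{T/2}\,J+N]$ satisfies $\lambda_{\rm free}(H)\ge1+c_\varepsilon\theta$ for all large $d$.*

*Proof.* Take $(\alpha,\beta)$ from Lemma 5.1 and round it to the grid. The bound of the lemma then holds up to a factor $1+O(1/d)$.

Write $H=\Theta-D+\Xi$, where $\Theta$ has zero diagonal blocks and upper right block $\sqrt{T/2}\,\Gamma J\Gamma'$. Define the unit vectors
$$x=\frac{(\Phi+\alpha)^{1/2}u}{\sqrt{a+\alpha}},\qquad y=\frac{(\Phi+\beta)^{1/2}v}{\sqrt{b+\beta}},\qquad w=\frac1{\sqrt2}\binom xy .$$
By (5.1) and Lemma 5.1,
$$w^\top\Theta w=\frac{\kappa\,\theta\sqrt{d(a+b)}}{\sqrt{(a+\alpha)(b+\beta)}}\ge(1-o(1))\,\theta. \tag{5.2}$$

We bound Lehner's formula from below by testing it against a positive semidefinite matrix $\rho$. Fix $t\in[\frac12,1)$, let $p=(w_i^2)_{i\le2d}$, and put
$$z=\sum_{k\ge1}t^k\,\mathbf S^kp,\qquad m=\sum_iz_i,\qquad\rho=ww^\top+\operatorname{diag}(z).$$
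By (1.4), $|\mathbf Sp|\le Cd^{-1/2}$ and $\|\mathbf S\|=1$. So each $\mathbf S^kp$ has $\ell^1$ norm at most $C$, and $m\le C/(1-t)$. Since $\mathbf S(p+z)=z/t$, we have
$$\operatorname{tr}\rho=1+m,\qquad\operatorname{tr}(\rho D)=m/t,\qquad\operatorname{tr}(\rho\Theta)=w^\top\Theta w. \tag{5.3}$$

Next we compute $\mathcal E(\rho)$. From $\mathbb EN_{ij}N_{lk}=(\varphi_i+\varphi_j)(\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl})$ we obtain, for every matrix $F$,
$$\mathbb E[NFN^\top]=(\operatorname{tr}F)\,\Phi+\operatorname{tr}(\Phi F)\,I-(\Phi F^\top+F^\top\Phi). \tag{5.4}$$
Apply (5.4) to each block of $\Xi\rho\Xi$.

- In the two diagonal blocks, the trace terms give $\operatorname{diag}(\mathbf S(p+z))=\operatorname{diag}(z)/t$.
- In the off-diagonal blocks, $F$ is a multiple of $vu^\top$ or $uv^\top$. The trace terms vanish because $u^\top v=u^\top\Phi v=0$.
- In every block, the last term of (5.4) contributes a matrix of trace norm at most $C\kappa^2\operatorname{tr}\rho$.

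Hence $\|\mathcal E(\rho)-\operatorname{diag}(z)/t\|_1\le C(1+m)/d$. The Powers–Størmer inequality [21] states that $\|P_1^{1/2}-P_2^{1/2}\|_F^2\le\|P_1-P_2\|_1$ for $P_1,P_2\succeq0$. Using Cauchy–Schwarz and then this inequality, we find that uniformly over $Z\succ0$,
$$\operatorname{tr}\big(\operatorname{diag}(z)Z^{-1}\big)+\operatorname{tr}\big(\mathcal E(\rho)Z\big)\ge2\operatorname{tr}\big(\operatorname{diag}(z)^{1/2}\mathcal E(\rho)^{1/2}\big)\ge\frac{2m}{\sqrt t}-o(1). \tag{5.5}$$

Now $\rho\succeq\operatorname{diag}(z)$ and $\operatorname{tr}(\rho\,\mathcal E(Z))=\operatorname{tr}(\mathcal E(\rho)Z)$. Taking the trace of $Z^{-1}+\Theta-D+\mathcal E(Z)$ against $\rho$ and using (5.2), (5.3) and (5.5), we get
$$(1+m)\lambda_{\rm free}(H)\ge(1-o(1))\theta+m-m(t^{-1/2}-1)^2 .$$
Since $m(t^{-1/2}-1)^2\le C(1-t)$, this yields
$$\lambda_{\rm free}(H)-1\ge\frac{(1-o(1))\theta-1-C(1-t)}{1+m}.$$
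Choose $t$, depending only on $\varepsilon$ and $L$, so that $C(1-t)\le(\sqrt{1+\varepsilon}-1)/2$. The claim follows. $\square$

*Proof of Theorem 1.3.* We have $\Sigma\le2r\theta^2d$. By Proposition 4.3 and (1.4),
$$\max_{\mathcal Z}\|W-(\Theta-D+\Xi)\|=o_{\mathbb P}(\theta), \tag{5.6}$$
where $\Theta$, $D$ and $\Xi$ are evaluated at the same grid point as $W$.

The error in Theorem 3.3 does not depend on the mean of the matrix. Proposition 5.2 and (5.6) therefore give $\Lambda\ge1+c_\varepsilon\theta$ w.h.p., after decreasing $c_\varepsilon$. The condition on $R$ holds by Proposition 4.3. By Theorem 1.2, the test rejects an equilibrium diffusion with probability at most $e^{-cd\delta}$ for large $d$, and this tends to zero. This proves (1).

For (2), let $\hat w=(w_1,w_2)$ be the top eigenvector at a maximizing grid point. Lemma 3.4 gives $\lambda_1(\Xi-D)\le1+o(1)$ w.h.p., simultaneously over the grid. With (5.6), this shows that w.h.p. $\hat w^\top\Theta\hat w\ge c_\varepsilon\theta/2$.

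By (4.1), $\hat w^\top\Theta\hat w=\sqrt{2T}\,\langle\hat\nu,\nu\rangle_\pi$. Also $\|\hat\nu\|_\pi\le Cd^{-1/2}$ and $\|\nu\|_\pi\le\theta\sqrt{2rd/T}$. Hence $\operatorname{corr}(\hat\nu,\nu)\ge c_\varepsilon/(C\sqrt r)$ w.h.p. $\square$

## 6. Lower bounds

In this section we prove Theorem 1.4. Constants may now depend also on $r$ and $\theta$.

We first define the prior. By the intermediate value theorem, there is $\alpha\in[L^{-1},L]$ for which
$$\Delta=(\Phi-\alpha)(\Phi+\alpha)^{-1}$$
has trace zero. Note that $\|\Delta\|\le1$. Let $k=2r$, and let $\mathbb J$ be an antisymmetric orthogonal $k\times k$ matrix. Let $U\in\mathbb R^{d\times k}$ have independent $\mathcal N(0,1/d)$ entries, conditioned on the event
$$\mathcal G=\big\{\|U^\top U-I\|\le d^{-1/4},\ \|U^\top\Delta U\|\le d^{-1/4}\big\}.$$
By Chebyshev's inequality, $\mathcal G$ has probability $1-o(1)$. Set
$$Z=(\Phi+\alpha)^{-1/2}U,\qquad Q=\omega Z\mathbb JZ^\top,\qquad\omega^2=4\alpha\theta^2d/T,\qquad\nu=Q\nabla V .$$

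For two samples $U,U'$, put $O_0=Z^\top Z'$ and $O_1=Z^\top\Phi Z'$. Then
$$O_1+\alpha O_0=U^\top U',\qquad O_1-\alpha O_0=U^\top\Delta U' .$$
Define the overlap
$$q=\|U^\top U'\|_F^2+\|U^\top\Delta U'\|_F^2=2\|O_1\|_F^2+2\alpha^2\|O_0\|_F^2 .$$
We have $\langle\nu,\nu'\rangle_\pi=\omega^2\operatorname{tr}(\mathbb J^\top O_0\mathbb JO_1^\top)$, and therefore
$$T|\langle\nu,\nu'\rangle_\pi|\le T\omega^2\|O_0\|_F\|O_1\|_F\le\theta^2dq. \tag{6.1}$$
When $U'=U\in\mathcal G$, both $O_1$ and $\alpha O_0$ equal $\frac12I+o(1)$. Hence $\Sigma=(2r\theta^2+o(1))d$, which is Theorem 1.4(1).

Write $\ell_\nu=d\mathbb P_\nu/d\mathbb P_0$.

**Lemma 6.1.** *Fix $\theta<\theta_1<\theta_2<1$. For all large $d$ and all $U,U'\in\mathcal G$,*
$$\mathbb E_0[\ell_\nu\ell_{\nu'}]\le e^{\theta_1^2dq/2}.$$
*Moreover, $\mathbb E\,e^{\theta_2^2dq/2}=O(1)$ for independent samples from the prior.*

*Proof.* Girsanov's formula [13] gives
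$$\ell_\nu\ell_{\nu'}=\ell_{\nu+\nu'}\exp\int_0^Th(X_t)\,dt,\qquad h=\tfrac12\nabla V^\top Q^\top Q'\nabla V .$$
On $\mathcal G$ we have $\|Q^\top Q'\|_1\le C\omega^2\|O_0\|_F\le C(d/T)\sqrt q$, and $q$ is bounded. Diagonalizing the symmetric part of $Q^\top Q'$ shows that Lemma 4.1 applies under $\mathbb P_{\nu+\nu'}$, with $\bar a\le C(d/T)\sqrt q$. By (6.1),
$$\log\mathbb E_0[\ell_\nu\ell_{\nu'}]\le\frac T2\langle\nu,\nu'\rangle_\pi+\frac{Cd^2q}{T}\le\big(\theta^2+o(1)\big)\frac{dq}2 .$$

For the second claim, fix $U\in\mathcal G$ and remove the conditioning on $U'$, at the cost of a factor $1+o(1)$. The columns of $\sqrt d\,[U,\Delta U]^\top U'$ are then independent centered Gaussian vectors in $\mathbb R^{2k}$. Their covariance is the Gram matrix of $[U,\Delta U]$, whose norm is at most $1+2d^{-1/4}$. Thus
$$\mathbb E\,e^{\theta_2^2dq/2}\le(1+o(1))\big(1-\theta_2^2(1+2d^{-1/4})\big)^{-k^2}=O(1).\qquad\square$$

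*Proof of Theorem 1.4(2).* Let $\bar\ell$ be the average of $\ell_\nu$ over the prior. Lemma 6.1 gives $\mathbb E_0\bar\ell^{\,2}=O(1)$. By Cauchy–Schwarz, the average power of a test with rejection region $E$ is
$$\mathbb E_0[\bar\ell\,\mathbf 1_E]\le C\,\mathbb P_0(E)^{1/2}.\qquad\square$$

*Proof of Theorem 1.4(3).* Fix $\gamma>0$. Let $I_\gamma$ be the average of $\ell_\nu\ell_{\nu'}\mathbf 1\{q\ge\gamma\}$ over two independent samples from the prior. By Lemma 6.1,
$$\mathbb E_0I_\gamma\le Ce^{-(\theta_2^2-\theta_1^2)\gamma d/2}.$$

Now draw $X$ from the mixture, and draw $\nu,\nu'$ independently from the posterior given $X$. Since $I_\gamma\le\bar\ell^{\,2}$,
$$\mathbb P(q\ge\gamma)=\mathbb E_0[I_\gamma/\bar\ell\,]\le\mathbb E_0\sqrt{I_\gamma}\to0 .$$
As $q$ is bounded, (6.1) gives $\mathbb E\langle\nu,\nu'\rangle_\pi^2=o(d^2/T^2)$.

Normalize the estimator so that $\|\hat\nu\|_\pi\le1$. Then
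$$\mathbb E\langle\hat\nu,\nu\rangle_\pi^2\le\mathbb E\big\|\mathbb E[\nu\otimes\nu\mid X]\big\|_{\rm HS}\le\big(\mathbb E\langle\nu,\nu'\rangle_\pi^2\big)^{1/2}=o(d/T).$$
On the support of the prior, $\|\nu\|_\pi^2\ge cd/T$. The claim follows. $\square$

## Appendix A. Proof of Lemma 4.1

The operator $\nu\cdot\nabla$ is antisymmetric in $L^2(\pi)$. The symmetrized Dirichlet form of the process is therefore $\pi(|\nabla g|^2)$, for every current. For bounded measurable $f$, Wu's inequality [23] then reads
$$\mathbb E_\nu\exp\int_0^Tf(X_t)\,dt\le\exp\Big(T\sup\big\{\pi(fg^2)-\pi(|\nabla g|^2):g\in C_c^\infty,\ \pi(g^2)=1\big\}\Big).$$
By truncation and Fatou's lemma, it suffices to prove the lemma for bounded $h$. Put $f=h-\pi h$. By (4.3), $\pi(f^2)\le C\bar a^2$.

Let $u$ be a unit vector, and let $g$ be smooth and bounded with bounded gradient. Integration by parts gives
$$\pi\big((\partial_uV)^2g^2\big)=\pi\big(g^2\partial_u^2V\big)+2\pi\big(g\,\partial_ug\,\partial_uV\big)\le L\pi(g^2)+\tfrac12\pi\big((\partial_uV)^2g^2\big)+2\pi(|\nabla g|^2).$$
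Hence
$$\pi\big((\partial_uV)^2g^2\big)\le2L\pi(g^2)+4\pi(|\nabla g|^2). \tag{A.1}$$

Now let $g\in C_c^\infty$ with $\pi(g^2)=1$. Put $g_0=g-\pi g$ and $e=\pi(|\nabla g|^2)$. By (1.1), $\pi(g_0^2)\le Le$. The hypothesis on $h$ and (A.1), applied to $g_0$, give $\pi(|f|g_0^2)\le C\bar a\,e$. Since $\pi f=0$ and $|\pi g|\le1$,
$$\pi(fg^2)-e=2(\pi g)\,\pi(fg_0)+\pi(fg_0^2)-e\le C\bar a\sqrt e-(1-C\bar a)e .$$
If $C\bar a\le\frac12$, the right side is at most $C^2\bar a^2/2$. This proves the lemma. $\square$

## Appendix B. Proof of Theorem 1.5

Let $V(x)=\frac12x^\top\mathsf C^{-1}x$, up to a normalizing constant. It satisfies (1.1), with $\Phi=\mathsf C^{-1}$. Let $A$, $R$, $Y$ and $W$ be built from this $V$, and mark their data-driven versions by hats. For Ornstein–Uhlenbeck processes, Corollary 4.2 gives $\|\hat{\mathsf C}-\mathsf C\|\to0$ in probability. In case (1) we set $\Sigma=\theta=0$.

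We first show that
$$\|A\|=O_{\mathbb P}\big(\sqrt{dT}+\sqrt{\Sigma T}\big). \tag{B.1}$$

In case (1), $R=T\mathsf C^{-1}\hat{\mathsf C}\mathsf C^{-1}$. Hence $R\preceq(1+\eta_d)T\Phi$ w.h.p., for some deterministic $\eta_d\to0$. Theorem 3.2 with $f=\|\cdot\|$ gives (B.1), and Theorem 1.2 gives $\Lambda\le1+o(1)$ w.h.p.

In case (2), the reversed path has law $\mathbb P_{-\nu}$. The computation leading to (3.1) now yields
$$A=\frac{M-\check M}{\sqrt2}+\int_0^T(\nu\nabla V^\top)(X_t)\,dt .$$
Both martingale terms are $O_{\mathbb P}(\sqrt{dT})$ by (4.2). The integral has norm at most $(\int_0^T|\nu(X_t)|^2dt)^{1/2}\|R\|^{1/2}=O_{\mathbb P}(\sqrt{\Sigma T})$. This proves (B.1).

Since $\hat A=A\,\mathsf C\hat{\mathsf C}^{-1}$, it follows that
$$\|Y\|=O_{\mathbb P}\big((1+\theta)\sqrt d\big),\qquad\|\hat Y-Y\|=o_{\mathbb P}\big((1+\theta)\sqrt d\big).$$

By Weyl's inequality, replacing $\Phi$ by $\hat{\mathsf C}^{-1}$ changes each ordered eigenvalue by $o_{\mathbb P}(1)$, uniformly. It therefore changes $\kappa$ by a factor $1+o_{\mathbb P}(1)$, uniformly over the grid. The diagonal blocks of $W$ have a basis-free form, namely
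$$\operatorname{diag}(S\mathbf 1)=\kappa^2(\Phi+\alpha)^{-1}\Big(\operatorname{tr}\big[(\Phi+\beta)^{-1}\big]\,\Phi+\operatorname{tr}\big[\Phi(\Phi+\beta)^{-1}\big]\,I\Big),$$
and similarly with $\alpha$ and $\beta$ exchanged. Thus $\sqrt d\,\Gamma$, $\Gamma'$ and $D$ all change by $o_{\mathbb P}(1)$ in operator norm, and
$$\max_{\mathcal Z}\|\hat W-W\|=o_{\mathbb P}(1+\theta).$$
This proves (1).

In case (2), the same estimate shows that (5.6) holds with $\hat W$ in place of $W$. The proof of Theorem 1.3 then applies to $\hat\Lambda$ and to the top eigenvector of $\hat W$. Using the estimated matrices in the definition of $\hat\nu$ changes it by $o_{\mathbb P}(d^{-1/2})$ in $L^2(\pi)$, which preserves the positive lower bound on the correlation. $\square$
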